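\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,cmll}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{body}{}[section]
\newtheorem{theorem}[body]{Theorem}
\newtheorem{lemma}[body]{Lemma}
\newtheorem{proposition}[body]{Proposition}
\newtheorem{corollary}[body]{Corollary}
\newtheorem{definition}[body]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\up}{{\uparrow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{th}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Step}{\mathrm{Step}}

\title{Deciding quantifier-free definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one can decide whether an intuitionistic connective given by a single propositional quantifier has a quantifier-free definition. For either quantifier and any number of arguments, a definition exists precisely if the connective is invariant under bisimulation of finite Kripke models. In the existential case the problem is NEXP-complete in every arity from two on. We also determine, for each positive arity, exactly which quantifier prefixes have a decidable definability problem. As an application, we show that an intermediate logic defines Taranovsky's realizability disjunction precisely if it proves the weak excluded middle.
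\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{body}
We give a complete method for settling whether a one-quantifier connective of second-order intuitionistic logic is \emph{definable}, that is, provably equivalent to a quantifier-free formula. Following Kocsis~\cite{kocsis}, call $\exists Y.\Phi(\ol X,Y)$ a \emph{regular} and $\forall Z.\Phi(\ol X,Z)$ a \emph{$\forall$-regular} connective when $\Phi$ is quantifier-free. Kocsis proved that realizability disjunction and several other regular connectives are not definable. His method needs a new syntactic argument for each connective, and he left open whether definability is decidable, singling out regular and $\forall$-regular connectives with one argument. We answer both questions positively for any number of arguments, and locate the point at which decidability ends.
\end{body}

\begin{theorem}\label{thm:main}
Let $\Phi$ range over quantifier-free formulae.
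\begin{enumerate}
\item A connective $\exists Y_1\dots\exists Y_m.\Phi$ or $\forall Z.\Phi$ is definable precisely if it is invariant under bisimulation of finite Kripke models.
\item For every $n\ge2$, definability of $n$-ary regular connectives is NEXP-complete.
\item Fix $n\ge1$ and a quantifier prefix $Q$. Definability of $n$-ary connectives $Q.\Phi$ is decidable if $Q$ has the form $\exists^m$ or $\exists^m\forall$ with $m\ge0$, and also if $n=1$ and $Q=\forall^m$. In all other cases it is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

\begin{body}
The proof has three ingredients.
\begin{enumerate}
\item Witnesses for an invariant existential connective can be computed by finite strategies that remember only a set of subformulae.
\item Closing finitely many elements of a Heyting algebra under $\wedge$, $\vee$ and finitely many unary polynomials gives a finite set. This bounds the instances of a single universal quantifier that a proof can need.
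\item Once a universal quantifier is followed by another quantifier, one can simulate counter machines.
\end{enumerate}
\end{body}

\begin{body} \textbf{Background.}
Undefinable unary connectives were found by \emph{Kreisel}~\cite{kreisel}, \emph{Troelstra}~\cite{troelstra} and \emph{Po\l acik}~\cite{polacik}. \emph{Kocsis}~\cite{kocsis} showed that a regular connective with a $\vee$-free Pitts interpolant is definable exactly when the interpolant proves some instance $\Phi(\ol X,t)$. He calls such a $t$ an \emph{auxiliary formula}. \emph{Rybakov's} algorithm for equations with parameters~\cite{rybakov} decides whether an auxiliary formula exists. Applied to the join-irreducible disjuncts of the interpolant, it offers another route to bare decidability in the existential case. Our bounds depend on avoiding the interpolant. The strategies below are in the spirit of Rybakov's work and that of \emph{Je\v r\'abek}~\cite{jerabek}, who proved NEXP-completeness of unification with parameters for modal logics such as S4Grz.

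The precursors of our finiteness lemma are \emph{Sobolev's} finite model property for one-variable axioms~\cite{sobolev}, which has no parameters, and \emph{Ruitenburg's} theorem~\cite{ruitenburg}, which iterates a single polynomial. Second-order derivability is undecidable~\cite{loeb}, even without $\forall$~\cite{su}. Simulating machines by intuitionistic axioms goes back to \emph{Shehtman}~\cite{shehtman}. We adapt the counter machine technique of Chagrov, presented in~\cite[Chapter~16]{cz}.
\end{body}

\begin{body} \textbf{Outline.}
The rest of this section collects the standard facts we use. Section~\ref{sec:reg} treats existential connectives and realizability disjunction. Section~\ref{sec:univ} treats the universal quantifier and the other decidable prefixes. Section~\ref{sec:hard} proves the lower bounds and completes the proof of Theorem~\ref{thm:main}.
\end{body}

\subsection{Second-order propositional logic}

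\begin{body}
Formulae are built from variables using $\bot,\wedge,\vee,\to,\exists,\forall$, with $\top,\neg,\leftrightarrow$ as abbreviations. The symbol $\vdash$ refers to the intuitionistic sequent calculus of~\cite{kocsis}, in which quantifiers may be instantiated by arbitrary formulae. It has cut-elimination~\cite{girard}, so its quantifier-free fragment is ordinary intuitionistic logic. It also satisfies \emph{extensionality}: $P\leftrightarrow P'\vdash\chi(P)\leftrightarrow\chi(P')$. An \emph{$n$-ary connective} is a formula with free variables among $\ol X=X_1,\dots,X_n$.
\end{body}

\subsection{Pitts quantifier theorem}

\begin{theorem}[Pitts~\cite{pitts}]\label{thm:pitts}
From a quantifier-free $\Phi$ one can compute quantifier-free formulae $\mathsf EY.\Phi$ and $\mathsf AY.\Phi$, in the variables of $\Phi$ other than $Y$, such that for all quantifier-free $\theta$ without $Y$,
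\[
\Phi\vdash\theta\iff\mathsf EY.\Phi\vdash\theta,
\qquad
\theta\vdash\Phi\iff\theta\vdash\mathsf AY.\Phi.
\]
Let $C^p$ result from $C$ by replacing $\exists,\forall$ with $\mathsf E,\mathsf A$. Then $\Gamma\vdash C$ implies $\Gamma^p\vdash C^p$, and $(C[T/Y])^p$ is equivalent to $C^p[T^p/Y]$.
\end{theorem}

\begin{body}\label{par:re}
Any quantifier-free equivalent of $C$ is therefore equivalent to $C^p$. So $C$ is definable precisely if $\vdash C\leftrightarrow C^p$. In particular, definability is a $\Sigma^0_1$ property, and is unaffected by unused arguments or vacuous quantifiers.
\end{body}

\subsection{Semantic matters}

\begin{body}\label{par:kripke}
A \emph{model} is a poset with an upset assigned to each variable under consideration. We say that $w$ \emph{sees} $v$ if $w\le v$. We write $\up w$ for the set of points that $w$ sees, and $\val(w)$ for the set of variables true at $w$. Forcing is defined as usual, with quantifiers ranging over \emph{all} upsets; its value at $w$ depends only on $\up w$. The calculus is sound for this semantics, and a quantifier-free sequent valid in all finite models is derivable.

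A \emph{p-morphism} is a map $f$ between models with $\val(f(w))=\val(w)$ and $f(\up w)=\up f(w)$. Quantifier-free formulae, and hence definable connectives, have the same truth value at $w$ and $f(w)$.
\end{body}

\begin{definition}
The \emph{theory} $\Th(w)$ is the set of quantifier-free formulae in $\ol X$ forced at $w$. Points of finite $\ol X$-models have the same theory exactly when they are bisimilar. A connective is \emph{invariant} if it has the same truth value at any two points of finite models with the same theory.
\end{definition}

\begin{body}\label{par:universal}
The theories of points of finite models form the \emph{universal model} $\mathcal U$. It is ordered by inclusion, and $X_i$ is true at $u$ if $X_i\in u$. We use two standard facts~\cite[Chapter~3]{bezh}. First, $\Th$ is a p-morphism from any finite $\ol X$-model to $\mathcal U$. So $\up u$ is finite and $\Th(u)=u$ for each $u\in\mathcal U$. Second, each $u\in\mathcal U$ has a \emph{de Jongh formula} $\delta_u$, which belongs to $v\in\mathcal U$ precisely if $u\subseteq v$.
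\end{body}

\begin{body}\label{par:ladder}
For one variable $X$, the universal model is the Rieger--Nishimura \emph{ladder} $x_0,x_1,\dots$. Here $x_i$ sees $x_j$ if $j=i$ or $j\le i-2$, and $X$ is true at $x_0$ only. For a pair $p=(A,B)$ of formulae or of upsets, put
\[
p^+=(A\to B,\;A\vee B).
\]
Write $p^{(m)}=(A_m(p),B_m(p))$ for the result of $m$ such steps, and just $A_m,B_m$ when $p=(X,\bot)$. The points that do not see $x_m$ form the set $\up x_{m+1}$. By induction, $A_m$ defines $\up x_m$ and $B_m$ defines $\{x_j:j<m\}$. Both formulae have length $2^{O(m)}$.
\end{body}

\begin{body}
Unlike~\cite{kocsis}, we reason in a classical metatheory. Each answer about a regular or $\forall$-regular connective nevertheless has a finite certificate: either a derivation or a pair of finite models.
\end{body}

\section{Regular connectives}\label{sec:reg}

\begin{body}
In this section we allow a whole block of existential quantifiers. Fix a quantifier-free $\Phi(\ol X,\ol Y)$ and put $C=\exists\ol Y.\Phi$. Let $\Sigma$ consist of the subformulae of $\Phi$ and the variables $\ol X,\ol Y$, and let $s=|\Sigma|$. The next theorem gives bounded auxiliary formulae, with no hypothesis on the Pitts interpolant.
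\end{body}

\begin{theorem}\label{thm:reg}
The following are equivalent.
\begin{enumerate}
\item $C$ is definable.
\item $C$ is invariant.
\item There are at most $2^s$ tuples $\ol t_i$ of quantifier-free formulae in $\ol X$, with implication depth $O(s)$ and $2^{O(s)}$ distinct subformulae, such that
\[
\Phi(\ol X,\ol Y)\vdash\bigvee_i\Phi(\ol X,\ol t_i).
\]
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:reg}}

\begin{body}
The disjunction in (3) defines $C$, and (1) implies (2) by soundness. It remains to derive (3) from (2).

For a point $w$ of a finite $\ol X\,\ol Y$-model, let $\tp(w)$ be the set of members of $\Sigma$ forced at $w$. We call such sets \emph{types}. Given $\Gamma\subseteq\Sigma$ and a set of variables $c\subseteq\Gamma$, define $\ext(c,\Gamma)\subseteq\Sigma$ by recursion on formulae. Its variables are those in $c$, and $\bot,\wedge,\vee$ are evaluated classically. It contains $\alpha\to\beta$ precisely if $\Gamma$ does and it omits $\alpha$ or contains $\beta$. Reading an empty intersection as $\Sigma$, we have
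\begin{equation}\label{eq:ext}
\tp(w)=\ext\Bigl(\val(w),\bigcap_{v>w}\tp(v)\Bigr).
\end{equation}
If $\sigma$ is a type whose set of variables is $c$, then $\ext(c,\sigma)=\sigma$, since duplicating a root does not change its type.
\end{body}

\begin{definition}
A \emph{strategy} is a partial function $F$ on pairs $(a,\Gamma)$, where $\Gamma\subseteq\Sigma$ and $a\subseteq\ol X\cap\Gamma$, such that:
\begin{itemize}
\item[(S1)] every value $F(a,\Gamma)$ contains $\Phi$ and equals $\ext(a\cup b,\Gamma)$ for some $b\subseteq\ol Y\cap\Gamma$;
\item[(S2)] $F(\sigma\cap\ol X,\sigma)=\sigma$ for every value $\sigma$ of $F$.
\end{itemize}
Its \emph{run} on a finite $\ol X$-model is the partial function
\[
\rho(w)=F\Bigl(\val(w),\bigcap_{v>w}\rho(v)\Bigr),
\]
defined at $w$ when everything on the right is defined. We say that $F$ \emph{covers} a type $\sigma$ if its run is total on the $\ol X$-reduct of each finite model that forces $\sigma$ everywhere.
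\end{definition}

\begin{lemma}\label{lem:formulae}
For each strategy $F$ there are quantifier-free formulae $\theta_F$ and $\ol t_F$ in $\ol X$, within the bounds of Theorem~\ref{thm:reg}(3), such that $\theta_F\vdash\Phi(\ol X,\ol t_F)$, and $\theta_F$ holds exactly where the run of $F$ is defined.
\end{lemma}
\begin{proof}
The domain of $\rho$ is an upset. Make each $Y\in\ol Y$ true at $w$ when $Y\in\rho(w)$. By (S1) and \eqref{eq:ext}, this is a valuation on the domain with $\tp=\rho$. In particular, $\rho$ is monotone.

Let $\sigma,\tau$ range over the values of $F$. We construct formulae $U_\sigma,N_\sigma$ such that, in finite models,
\begin{align*}
w\Vdash U_\sigma&\iff\rho(w)\text{ is defined and includes }\sigma,\\
w\Vdash N_\sigma&\iff\text{no }v\ge w\text{ has }\rho(v)=\sigma.
\end{align*}
Suppose this has been done for all $\tau\supsetneq\sigma$. Put $a=\sigma\cap\ol X$ and $H=\bigvee_{\tau\supsetneq\sigma}U_\tau$. For each $\Gamma$ with $F(a,\Gamma)=\sigma$, let $M_\Gamma$ be
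\[
\bigwedge a\;\wedge\bigwedge_{X\in\ol X\setminus a}(X\to H)\;\wedge
\bigwedge_{\substack{\tau\supsetneq\sigma\\ \Gamma\not\subseteq\tau}}N_\tau\;\wedge
\bigwedge_{\chi\in\Sigma\setminus\Gamma}\Bigl(\Bigl(\bigwedge_{\substack{\tau\supsetneq\sigma\\ \chi\notin\tau}}N_\tau\Bigr)\to H\Bigr).
\]
Set
\[
N_\sigma=\bigwedge_\Gamma(M_\Gamma\to H),\qquad U_\sigma=\bigwedge a\wedge(N_\sigma\to H).
\]

Call $u$ \emph{critical} if it is maximal among the points refuting $H$. At such a point, $\alpha\to H$ holds exactly when $\alpha$ fails. So a critical $u$ forces $M_\Gamma$ precisely if $\val(u)=a$ and $\bigcap_{v>u}\rho(v)=\Gamma$. It therefore has value $\sigma$ precisely if it forces some $M_\Gamma$. Every point refuting $H$ sees a critical point, and every maximal point of value $\sigma$ is critical. This proves the claim about $N_\sigma$.

If $\rho(w)\supseteq\sigma$, then each $v\ge w$ forces $H$ or has value $\sigma$, so $w\Vdash U_\sigma$. Conversely, let $w\Vdash U_\sigma$. By induction from the top of the model, $\rho(v)\supseteq\sigma$ for all $v>w$. If $w\Vdash H$, we are done. Otherwise $w$ refutes $N_\sigma$, so it sees a point $v$ of value $\sigma$. If $v\ne w$, then $\val(w)=a$ and the values strictly above $w$ intersect in $\sigma$. So $\rho(w)=\sigma$ by (S2).

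Take $\theta_F=\bigvee_\sigma U_\sigma$, and let the component of $\ol t_F$ for $Y$ be $\bigvee_{\sigma\ni Y}U_\sigma$. These components define the valuation of the first paragraph, which makes $\Phi$ true. So $\theta_F\vdash\Phi(\ol X,\ol t_F)$ holds in finite models and is derivable. The recursion has at most $s+1$ levels, each adding a bounded amount to the implication depth. Each $\sigma$ contributes $2^{O(s)}$ subformulae.
\end{proof}

\begin{body}
For a type $\sigma$, let $K_\sigma\subseteq\mathcal U$ consist of the theories $\Th(w)$ of points of finite models with $\tp(w)\supseteq\sigma$. This is an upset. It is also \emph{downward directed}. Indeed, take two points whose types include $\sigma$ and a third of type exactly $\sigma$. Put a new root, forcing just the variables in $\sigma$, below the three models they generate. By \eqref{eq:ext}, this root has type $\sigma$.
\end{body}

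\begin{lemma}\label{lem:valuation}
Suppose $C$ is invariant. For each type $\sigma\ni\Phi$ there is a type $\tau\ni\Phi$ such that $K_\sigma\subseteq K_\tau$, and some valuation of $\ol Y$ on $K_\tau$ forces $\tau$ everywhere.
\end{lemma}
\begin{proof}
Among the finitely many sets $K_{\sigma'}\supseteq K_\sigma$ with $\Phi\in\sigma'$, choose a maximal one, $K$. By invariance, each $u\in K$ forces $C$. So the finite model $\up u$ has a valuation of $\ol Y$ that makes $\Phi$ true. Since $K$ is downward directed, compactness gives one such valuation on all of $K$.

Let $\tau$ be the intersection of the types of points of $K$ under this valuation. As $\Sigma$ is finite and $K$ is downward directed, $\tau$ is itself one of these types. It contains $\Phi$, and $K\subseteq K_\tau$. By maximality, $K=K_\tau$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $C$ is invariant, every type $\sigma\ni\Phi$ is covered by a strategy.
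\end{lemma}
\begin{proof}
We use a Myhill--Nerode argument. Take $\tau$ and the valuation from Lemma~\ref{lem:valuation}. Let $\K$ be the class of finite $\ol X$-models, possibly empty, whose points all have theories in $K_\tau$. It suffices to find a strategy whose run is total on each member of $\K$. Pulling the valuation back along $\Th$ gives each $M\in\K$ a \emph{canonical expansion} to $\ol Y$. Let $\Gamma(M)$ be the intersection of the types in this expansion. It includes $\tau$ and depends only on the theories that occur in $M$.

Write $M\sqcup N$ for disjoint union. Write $a*M$ for $M$ with a new root of valuation $a$; this is defined when $a$ holds throughout $M$. A \emph{context} $E$ is a composite of operations $(-)\sqcup N$ and $a*(-)$. Put $M\approx N$ if, for all contexts, $E[M]$ is defined and in $\K$ exactly when $E[N]$ is. This equivalence relation is preserved by both operations where they are defined. It has two further properties.
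\begin{itemize}
\item[(a)] If the same theories occur in $M$ and $N$, then $M\approx N$.
\item[(b)] If $M,N\in\K$ and $\Gamma(M)=\Gamma(N)$, then $M\approx N$.
\end{itemize}
Property (a) holds because $a$ and the theories in $M$ determine whether $a*M$ is defined, and which theory its root has.

For (b), suppose $E[M]\in\K$. Its canonical expansion restricts to that of $M$. Replace this part by the canonical expansion of $N$. Each point supplied by $E$ sees all of the replaced part or none of it. Since $\Gamma(M)=\Gamma(N)$, the valuation remains monotone, and by \eqref{eq:ext} these points keep their types. We obtain an expansion of $E[N]$ that forces $\tau$ everywhere. By the definition of $K_\tau$, we have $E[N]\in\K$.

Now define $F(a,\Gamma)$ whenever some $M$ satisfies $a*M\in\K$ and $\Gamma(M)=\Gamma$. Choose such an $M$, having a root of valuation $a$ if possible, and put
\[
F(a,\Gamma)=\Gamma(a*M).
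\]
This is the type of the new root, so (S1) holds. If $M$ already has a root of valuation $a$, then $a*M$ and $M$ have the same theories, and $F(a,\Gamma)=\Gamma$. When $\Gamma$ is a value of $F$ and $a=\Gamma\cap\ol X$, such a choice is available, namely the rooted model that produced this value. So (S2) holds.

We claim that for each point $w$ of a model in $\K$, the run is defined at $w$, and $\rho(w)=\Gamma(N_w)$ for some $N_w\in\K$ with $N_w\approx\up w$. Assume this for all $v>w$. Put $a=\val(w)$ and $N=\bigsqcup_{v>w}N_v$. Then
\[
\Gamma(N)=\bigcap_{v>w}\rho(v)\qquad\text{and}\qquad N\approx\bigsqcup_{v>w}\up v.
\]
The model $a*\bigsqcup_{v>w}\up v$ has the same theories as $\up w$. Hence $a*N\in\K$, and $a*N\approx\up w$ by (a). So $F(a,\Gamma(N))$ is defined, using some $M$ with $\Gamma(M)=\Gamma(N)$. By (b) we have $M\approx N$, and $N_w=a*M$ is as required.
\end{proof}

\begin{body}\label{par:finish}
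To finish the proof of Theorem~\ref{thm:reg}, choose a strategy $F_\sigma$ covering each type $\sigma\ni\Phi$. A point of a finite model that forces $\Phi$ has such a type $\sigma$. It then forces $\theta_{F_\sigma}$, and hence $\Phi(\ol X,\ol t_{F_\sigma})$. This gives (3). \qed
\end{body}

\subsection{Consequences}

\begin{corollary}\label{cor:nexp}
Definability of $\exists\ol Y.\Phi$ can be decided in nondeterministic time $2^{O(s)}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:cover} and \ref{par:finish}, $C$ is definable precisely if each type containing $\Phi$ is covered by a strategy. Start from $\Sigma$, and close under intersections and the maps $\Gamma\mapsto\ext(c,\Gamma)$ for $c\subseteq\Gamma$. By \eqref{eq:ext}, the values of these maps are exactly the types. For each type $\sigma\ni\Phi$, guess a table $F$ and check (S1) and (S2).

To test whether $F$ covers $\sigma$, generate pairs from $(\Sigma,\Sigma)$ by componentwise intersection and by the rule
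\[
(\Gamma,\Delta)\mapsto\bigl(\ext(c,\Gamma),F(c\cap\ol X,\Delta)\bigr)
\quad\text{for }c\subseteq\Gamma\text{ with }\sigma\subseteq\ext(c,\Gamma).
\]
By induction, these are exactly the pairs $(\bigcap_w\tp(w),\bigcap_w\rho(w))$ of finite models that force $\sigma$ and have a total run. So $F$ covers $\sigma$ precisely if the rule never calls $F$ outside its domain. All this takes time $2^{O(s)}$.
\end{proof}

\begin{body}
Taranovsky's \emph{realizability disjunction} is
\[
X_1\parr X_2\;=\;\exists Y.(\neg Y\to X_1)\wedge(\neg\neg Y\to X_2).
\]
The main result of~\cite{kocsis} shows that it is not definable, so by Theorem~\ref{thm:reg} two finite models must witness this. They also determine the logics that define it. Definability in an intermediate logic $L$ means definability with the universal closures of the theorems of $L$ as extra axioms.
\end{body}

\begin{corollary}
An intermediate logic $L$ defines $\parr$ precisely if it contains $\neg X\vee\neg\neg X$.
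\end{corollary}
\begin{proof}
Taking $Y$ to be $\bot$ or $\top$ shows $X_1\vee X_2\vdash X_1\parr X_2$. The converse follows from $\neg Y\vee\neg\neg Y$.

If $L$ omits $\neg X\vee\neg\neg X$, then by a theorem of Jankov (see~\cite[Chapter~9]{cz}) it is valid on the fork, a root below two leaves. Identifying the leaves gives a p-morphism onto the two-point chain, which also validates $L$. In both, make $X_1,X_2$ true at the leaves only. The root of the fork forces $X_1\parr X_2$, with $Y$ true at one leaf. The root of the chain does not, as it forces $\neg Y$ or $\neg\neg Y$ for every $Y$. So $L$ does not define $\parr$.
\end{proof}

\section{\texorpdfstring{$\forall$}{Forall}-regular connectives}\label{sec:univ}

\begin{body}
A derivation from $\forall Z.\Phi$ may use many instances of this hypothesis, including instances with quantifiers. We show that a computable finite list of quantifier-free instances suffices.
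\end{body}

\begin{theorem}\label{thm:univ}
From quantifier-free $\Phi(\ol X,Z)$ and $\theta(\ol X)$ one can compute a finite set $D$ of quantifier-free formulae in $\ol X$ such that the following are equivalent.
\begin{enumerate}
\item $\forall Z.\Phi\vdash\theta$.
\item Every point of a finite model that forces $\forall Z.\Phi$ forces $\theta$.
\item $\bigwedge_{d\in D}\Phi(\ol X,d)\vdash\theta$.
\end{enumerate}
In particular, (1) is decidable.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:univ}}

\begin{lemma}[Finiteness]\label{lem:finite}
Let $\Sigma$ be a finite set of quantifier-free formulae in $\ol X,Z$, closed under subformulae. Fix values for $\ol X$ in a Heyting algebra $H$, and write $\chi(d)$ for the value of $\chi\in\Sigma$ at $Z=d$. Then the least subset $D\subseteq H$ that contains $0,1$ and is closed under $\wedge$, $\vee$ and the maps $d\mapsto\chi(d)$ is finite.
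\end{lemma}
\begin{proof}
Suppose not. The image of $D$ modulo a filter is finite exactly when some finite subset of $D$ containing $0,1$ is closed under the operations modulo that filter. Such closure is witnessed by finitely many members of the filter. So Zorn's lemma gives a filter that is maximal among those for which the image is infinite. Passing to the quotient, we may assume that $D$ is infinite, while $\{d\wedge a:d\in D\}$ is finite for every $a\ne1$ in $H$. This has three consequences.
\begin{itemize}
\item[(i)] A finite join of elements other than $1$ differs from $1$. For if $a\vee b=1$, then each $d$ equals $(d\wedge a)\vee(d\wedge b)$.
\item[(ii)] If $a\ne1$, only finitely many $d\in D$ satisfy $d\le a$.
\item[(iii)] If $a\ne1$, all but finitely many $d\in D$ satisfy $a\le d$. For if $a\not\le d$, then $d\le a\to(d\wedge a)\ne1$. There are finitely many such upper bounds, and (ii) applies to each.
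\end{itemize}

Let $u$ be the join of those values $\chi(1)$, $\chi\in\Sigma$, that differ from $1$. By (i), $u\ne1$. By (ii), there is $e\in D$ with $e\ne1$ and $e\not\le u$. Then $e\vee(e\to u)\ne1$ by (i). Call $d\in D$ \emph{large} if $e\vee(e\to u)\le d$ and $d\ne1$. By (iii), all but finitely many members of $D$ are large. A large $d$ satisfies
\[
u\;\le\;d\to u\;\le\;e\to u\;\le\;d.
\]

We claim that $\chi(d)=1$ or $\chi(d)\le d$ whenever $d$ is large and $\chi\in\Sigma$. Extensionality gives $\chi(d)\wedge d=\chi(1)\wedge d$, so the claim says that one of the following holds:
\[
\chi(d)=1,\qquad\chi(d)=d,\qquad\chi(d)=\chi(1)\le u.
\]
We use induction on $\chi$. Variables, $\bot$, conjunctions and disjunctions are immediate. Let $\chi=\alpha\to\beta$. If $\alpha(d)=1$, then $\chi(d)=\beta(d)$. So assume $\alpha(d)\le d$. If $\beta(d)$ is $d$ or $1$, then $\chi(d)=1$. Otherwise $\beta(d)=\beta(1)\le u$, and two cases remain. If $\alpha(d)=d$, then $\chi(d)\le d\to u\le d$. If $\alpha(d)=\alpha(1)$, then $\chi(d)=\chi(1)$, which is $1$ or at most $u$. This proves the claim.

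Let $v$ be the join of all values $\chi(d)\ne1$ with $\chi\in\Sigma$ and $d\in D$ not large. By (i), $v\ne1$. The set $\{d\in D:d\le v\text{ or }d=1\}$ contains $0,1$ and is closed under $\wedge,\vee$. It is closed under each $\chi$, by the claim for large arguments and by the choice of $v$ for the others. So it is all of $D$, contradicting (ii).
\end{proof}

\begin{body}
To prove Theorem~\ref{thm:univ}, let $\Sigma$ consist of $\ol X$ and the subformulae of $\Phi$ and $\theta$. Apply Lemma~\ref{lem:finite} to the free Heyting algebra $H$ on $\ol X$. Since equality in $H$ is decidable, we can compute $D$ by applying the operations until nothing new appears.

Clearly (3) implies (1), and (1) implies (2). Suppose (3) fails. Let $H'$ be the quotient of $H$ by the filter generated by the elements $\Phi(d)$, $d\in D$. Then $\theta\ne1$ in $H'$. The image $D'$ of $D$ is a finite distributive lattice, so it is the Heyting algebra of upsets of a finite poset. Its implication agrees with that of $H'$ whenever the value of the latter lies in $D'$. By induction, $\chi(d)$ has the same value in both algebras for all $\chi\in\Sigma$ and $d\in D'$. The resulting finite model forces $\forall Z.\Phi$ everywhere and refutes $\theta$ somewhere. So (2) fails. \qed
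\end{body}

\subsection{Consequences}

\begin{corollary}\label{cor:univinv}
A $\forall$-regular connective is definable precisely if it is invariant.
\end{corollary}
\begin{proof}
Suppose $\forall Z.\Phi$ is invariant, and put $\theta=\mathsf AZ.\Phi$. We always have $\theta\vdash\forall Z.\Phi$. Let $w$ be a point of a finite model forcing $\forall Z.\Phi$, and put $u=\Th(w)$. Any point of a finite model that forces $\delta_u$ has the theory of a point in $\up w$. By invariance it forces $\forall Z.\Phi$. Hence $\delta_u\vdash\Phi$, so $\delta_u\vdash\theta$ and $w\Vdash\theta$. Theorem~\ref{thm:univ} now gives $\forall Z.\Phi\vdash\theta$. The other direction is soundness.
\end{proof}

\begin{corollary}\label{cor:ea}
Definability of connectives $C=\exists\ol Y.\forall Z.\Phi$, with $\Phi$ quantifier-free, is decidable.
\end{corollary}
\begin{proof}
Put $\Phi'=\mathsf AZ.\Phi$ and $\theta=C^p=(\exists\ol Y.\Phi')^p$. The sequent $C\vdash\theta$ is derivable precisely if $\forall Z.\Phi\vdash\theta$ is, which Theorem~\ref{thm:univ} decides. We show that $\theta\vdash C$ is equivalent to $\theta\vdash\exists\ol Y.\Phi'$. The latter says that $\exists\ol Y.\Phi'$ is definable, which Corollary~\ref{cor:nexp} decides.

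One direction follows from $\Phi'\vdash\forall Z.\Phi$. For the other, suppose $\Gamma\vdash\exists\ol Y.B$ with $\Gamma$ quantifier-free. Then $\Gamma\vdash\bigvee_iB[\ol T_i/\ol Y]$ for finitely many tuples $\ol T_i$. This follows by induction on a cut-free derivation: the left rules keep the antecedent quantifier-free, $\vee L$ joins two lists of witnesses, and $\exists R$ supplies a witness. Apply this to $\theta\vdash C$ and translate by Theorem~\ref{thm:pitts}. We get $\theta\vdash\bigvee_i\Phi'[\ol T_i^{\,p}/\ol Y]$, and so $\theta\vdash\exists\ol Y.\Phi'$.
\end{proof}

\begin{proposition}\label{prop:unary}
Definability of unary connectives $C=\forall\ol Z.\Phi(X,\ol Z)$, with $\Phi$ quantifier-free, is decidable.
\end{proposition}
\begin{proof}
Put $\theta=C^p$. Since $\theta\vdash C$, we have to decide $C\vdash\theta$. This holds if $\theta$ is a theorem. Otherwise, find a ladder point $x_m$ refuting $\theta$. Let $J$ consist of those points among $x_0,\dots,x_{m+1}$ that refute $\theta$. Every ladder point refuting $\theta$ sees a member of $J$.

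A finite search tells us whether some member of $J$ forces $C$. If one does, then $C\nvdash\theta$. If none does, each member of $J$ refutes $\Phi$ at some tuple of finite upsets. These upsets are defined by disjunctions of formulae $A_j$. The conjunction of the resulting instances of $\Phi$ implies $\theta$ throughout the ladder, and hence provably. So $C\vdash\theta$.
\end{proof}

\section{Lower bounds}\label{sec:hard}

\begin{theorem}\label{thm:nexp}
Definability of binary regular connectives is NEXP-hard under polynomial-time reductions.
\end{theorem}

\begin{theorem}\label{thm:undec}
Definability is $\Sigma^0_1$-hard for binary connectives with prefix $\forall\forall$, for unary connectives with prefix $\exists\forall\forall$, and for unary connectives with prefix $\forall\exists$.
\end{theorem}

\subsection{Reducing the number of variables}

\begin{body}\label{par:rel}
We use a form of Friedman's translation. Fix a quantifier-free formula $O$, and a quantifier-free \emph{reading} $\hat P$ of each variable $P$. The \emph{relativization} $\chi^*$ of a quantifier-free $\chi$ replaces $\bot$ by $O$ and each $P$ by $O\vee\hat P$. Straightforward inductions give the following.
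\begin{itemize}
\item[(R1)] $O\vdash\chi^*$, and $\Gamma\vdash\chi$ implies $\Gamma^*\vdash\chi^*$ for quantifier-free sequents.
\item[(R2)] Suppose $O$ fails exactly on the subset $W$ of a model. Regard $W$ as a model in which $P$ holds where $\hat P$ holds in the large model. Then a point of $W$ forces $\chi^*$ in the large model precisely if it forces $\chi$ in $W$.
\end{itemize}
When a variable $Z$ is read as itself, it will not occur in $O$ or in the other readings. By (R1), $(\chi[t/Z])^*$ is then equivalent to $\chi^*[t^*/Z]$. In (R2), the values of $Z$ restrict to exactly the upsets of $W$.
\end{body}

\begin{definition}\label{def:code}
Fix $k\ge1$. Using the formulae in $X$ from \ref{par:ladder}, put
\[
O=B_{2k+2},\qquad\Theta=B_{2k+3},\qquad r_j(Z)=A_{2j}\to(Z\vee B_{2j})\quad(1\le j\le k).
\]
Let $W$ be a rooted poset with at least two points, and let $\mathcal D_1,\dots,\mathcal D_k$ be sets of upsets of $W$. The model $\widehat W$ has the following points, each with a \emph{rank}:
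\begin{itemize}
\item the \emph{spine} $x_0,\dots,x_{2k+1}$, where $x_i$ has rank $i$;
\item a \emph{tag} $(j,U)$ of rank $2j$, for each $j$ and each $U\in\mathcal D_j$;
\item the points of $W$, of rank $2k+4$ for the root and $2k+2$ for the others.
\end{itemize}
Besides the order of $W$, a point of rank $i$ sees the spine points of rank at most $i-2$, and $w\in W$ sees $(j,U)$ when $w\notin U$. There are no other strict relations. The variable $X$ is true at $x_0$ only.

Given $U_j\in\mathcal D_j$ for each $j$, let $[U_1,\dots,U_k]$ be the upset consisting of the spine and all tags other than $(1,U_1),\dots,(k,U_k)$.
\end{definition}

\begin{lemma}\label{lem:code}
In $\widehat W$ the following hold.
\begin{enumerate}
\item $O$ fails exactly on $W$, and $\Theta$ fails exactly at the root.
\item For any upset $Z$, the part of $W$ forcing $r_j(Z)$ is empty, all of $W$, or an intersection of members of $\mathcal D_j$.
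\item For $Z=[U_1,\dots,U_k]$ this part is $U_j$, and $r_l(r_j(Z))$ holds everywhere when $l\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sending the points of rank $i$ to $x_i$ is a p-morphism into the ladder. This gives (1). It also shows that a point forces $r_j(Z)$ precisely if $Z$ contains all the points of rank $2j$ that it sees. For $w\in W$, these points are $x_{2j}$ and the tags $(j,U)$ with $w\notin U$. A point of rank $2l$, where $l\le k$ and $l\ne j$, sees none of them except possibly $x_{2j}$. Claims (2) and (3) follow.
\end{proof}

\begin{body}\label{par:two}
In particular, let $W$ be a model for variables $P_1,\dots,P_k$. Take $\mathcal D_j=\{P_j\}$, and interpret a second variable $X'$ in $\widehat W$ as $[P_1,\dots,P_k]$. With the readings $\hat P_j=r_j(X')$, property (R2) applies to $W\subseteq\widehat W$. We call this the \emph{two-variable coding}. Its formulae have length $2^{O(k)}$.
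\end{body}

\subsection{Proof of Theorem~\ref{thm:nexp}}

\begin{body}
The following problem, oracle-3-satisfiability, is NEXP-complete~\cite{bfl}. We are given a Boolean formula $\beta(b_0,b_1,b_2,b_3,t_1,t_2,t_3)$, where each $b_j$ is a block of $r$ variables $b_{j,i}$. We ask whether some $f:\{0,1\}^r\to\{0,1\}$ makes $\beta(\ol b,f(b_1),f(b_2),f(b_3))$ true for all $\ol b$.

Conjoin the conditions $b_i=b_j\to(t_i\leftrightarrow t_j)$ for $1\le i<j\le3$. The answer is unchanged, and it now stays the same if three different functions may be used for $t_1,t_2,t_3$. Put $\beta$ in negation normal form. Using variables $H,K_0,\dots,K_3,D_1,\dots,D_r,Y$, form $\beta'$ by replacing literals as follows:
\begin{align*}
b_{j,i}&\mapsto K_j\to D_i,& t_j&\mapsto T_j=(K_j\to\neg Y)\to H,\\
\neg b_{j,i}&\mapsto K_j\to\neg D_i,&\neg t_j&\mapsto T'_j=(K_j\to Y)\to H.
\end{align*}
Let $\Phi$ be
\[
\Bigl(\bigwedge_j(\neg K_j\to H)\wedge\bigwedge_{j,i}\bigl((K_j\to D_i)\vee(K_j\to\neg D_i)\bigr)\Bigr)\to\bigl(\beta'\vee(T_1\wedge T'_1)\bigr).
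\]
\end{body}

\begin{body}\label{par:yes}
Suppose $f$ is a solution, and substitute for $Y$ its full disjunctive normal form in $D_1,\dots,D_r$. Then $\Phi$ becomes provable. Indeed, the antecedent splits into cases, one for each $\ol b$. In such a case we derive $K_j\to Y$ if $f(b_j)=1$, and $K_j\to\neg Y$ otherwise. With $\neg K_j\to H$, these give $T_j$ and $T'_j$ respectively. So the translation of every true literal is derivable, and hence so is $\beta'$.
\end{body}

\begin{body}\label{par:no}
Suppose there is no solution. Let $W$ have a leaf $(j,b)$ for each $0\le j\le3$ and $b\in\{0,1\}^r$. This leaf forces $H$, $K_j$, and those $D_i$ for which the $i$-th bit of $b$ is $1$. For each $\ol b$, add a point below the four leaves $(j,b_j)$. Finally add a root. No variables hold at the added points.

A valuation of $Y$ determines functions $f_j$, where $f_j(b)=1$ if $Y$ holds at $(j,b)$. The point for $\ol b$ forces the antecedent of $\Phi$. It forces the consequent precisely if $\beta(\ol b,f_1(b_1),f_2(b_2),f_3(b_3))$ is true. So the root of $W$ refutes $\exists Y.\Phi$.

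Obtain $W'$ by duplicating each leaf, and make $Y$ true at exactly one copy of each. Then $T_1\wedge T'_1$ holds everywhere, so the root of $W'$ forces $\exists Y.\Phi$. Identifying the copies is a p-morphism $W'\to W$ for the free variables.
\end{body}

\begin{body}
It remains to reduce the $m=r+5$ free variables $P_1,\dots,P_m$ to two. Put $\ell=\lceil\log_2m\rceil$ and choose distinct codes $c_i\in\{0,1\}^\ell$. Take new variables $E_{l,0},E_{l,1}$ for $1\le l\le\ell$, and let $\varepsilon_i=\bigwedge_lE_{l,c_i(l)}$. Relativize $\Phi$ with $E_{1,0}\vee E_{1,1}$ in the role of $O$, reading $P_i$ as $\neg\varepsilon_i$ and $Y$ as itself.

Extend $W$ and $W'$ by one maximal point for each $i$. It forces just the variables of $\varepsilon_i$, and is seen by exactly those old points that refute $P_i$. The new variables are false at the old points. The extended models are rooted, and (R2) applies.

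Now apply the two-variable coding with $k=2\ell$, again reading $Y$ as itself. The result $\Phi''(X,X',Y)$ is computable in polynomial time. In case \ref{par:yes}, (R1) makes $\exists Y.\Phi''$ provable, so $\top$ defines it. In case \ref{par:no}, (R2) shows that it still distinguishes the two roots. The p-morphism extends by the identity on all added points, so $\exists Y.\Phi''$ is not definable. \qed
\end{body}

\subsection{Proof of Theorem~\ref{thm:undec}}

\begin{body}
We represent a counter by a pair $p$ of upsets of the ladder, with $p^+$ as successor. Quantifiers range over all upsets, so we need to know how this operation treats an arbitrary pair.
\end{body}

\begin{lemma}\label{lem:ladder}
Let $p$ be a pair of upsets of the ladder. Either $p$ is \emph{degenerate}, meaning that $B_4(p)$ is the whole ladder, or $p$ has an \emph{index} $i\ge0$ such that
\[
A_m(p)=\up x_{i+m}\quad\text{and}\quad B_m(p)=\{x_j:j<i+m\}\qquad\text{for all }m\ge2.
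\]
In the first case $p^+$ is degenerate, and in the second it has index $i+1$.
\end{lemma}
\begin{proof}
Put $\Delta_m=A_m(p)\setminus B_m(p)$. The sets $B_m(p)$ increase, and if $\Delta_m$ is empty then $B_{m+2}(p)$ is the whole ladder. So we may assume that $\Delta_0,\Delta_1,\Delta_2$ are nonempty.

The set $A_{m+1}(p)$ consists of the points that see no member of $\Delta_m$, and $\Delta_m\subseteq B_{m+1}(p)$. Hence any member of $\Delta_m$ is incomparable with any member of $\Delta_{m+1}$. In the ladder, this means that their subscripts differ by one.

Take $x_l\in\Delta_2$. It lies outside $A_1(p)$ and $B_1(p)$, so it sees some other point $x_i\in\Delta_0$, and $i\le l-2$. The subscript of each member of $\Delta_1$ is adjacent to both $i$ and $l$. So $l=i+2$ and $\Delta_1=\{x_{i+1}\}$, which gives $A_2(p)=\up x_{i+2}$.

The upset $B_2(p)$ contains $x_i,x_{i+1}$ and omits $x_{i+2}$. It also omits $x_{i+3}$, which sees $x_i\notin A_1(p)$ and $x_{i+1}\notin B_1(p)$. So $B_2(p)=\{x_j:j<i+2\}$. Larger $m$ follow as in \ref{par:ladder}, and the last assertion is immediate.
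\end{proof}

\begin{body}
Consider a two-counter machine with initial state $q_0$ and halting state $h$. Each state $q\ne h$ has one instruction. An \emph{increment} adds one to a counter and goes to a state $q'$. A \emph{test} subtracts one from a counter and goes to $q'$ if that counter is positive, and goes to $q''$ otherwise. Whether such a machine halts from $(q_0,0,0)$ is $\Sigma^0_1$-complete~\cite{minsky}.

Take variables $K_1,K_2,G,R$ and $S_q$ for each state $q$; call them \emph{parameters}. Put $o=(G,\bot)$. For pairs of formulae $p_1,p_2$, let $I_q(p_1,p_2)$ be
\[
\Bigl(\bigwedge_{c=1,2}\bigl(K_c\to A_4(p_c)\bigr)\to\Bigl(S_q\vee\bigvee_{c=1,2}\bigl(K_c\to B_4(p_c)\bigr)\Bigr)\Bigr)\to R.
\]
Let $\Psi(p_1,p_2)$ be the conjunction of $I_{q_0}(o,o)$, of $I_h(p_1,p_2)\to R$, and of the formulae for the instructions. For the first counter these are
\begin{align*}
&I_q(p_1,p_2)\to I_{q'}(p_1^+,p_2)&&\text{for an increment},\\
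&I_q(p_1^+,p_2)\to I_{q'}(p_1,p_2),\quad I_q(o,p_2)\to I_{q''}(o,p_2)&&\text{for a test}.
\end{align*}
The second counter is treated symmetrically.
\end{body}

\begin{lemma}\label{lem:machine}
If the machine halts, finitely many of the formulae $\Psi(o^{(m)},o^{(n)})$ together prove $R$. If it does not, there is a rooted model $W$ in which:
\begin{enumerate}
\item each parameter fails at the root and holds somewhere;
\item $R$ fails only at the root;
\item $\Psi(p_1,p_2)$ holds everywhere, for all pairs of upsets $p_1,p_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction along the computation, the formulae $\Psi(o^{(m)},o^{(n)})$ prove $I_q(o^{(i)},o^{(j)})$ for each reachable configuration $(q,i,j)$. If $h$ is reached, they prove $R$.

Suppose it is not. Take two disjoint ladders, with $K_c$ true exactly on the $c$-th, and $G$ true exactly at the two copies of $x_0$. For each reachable $(q,m,n)$, add a point directly below $x_{m+4}$ of the first ladder and $x_{n+4}$ of the second. Add a root. Let $R$ fail only at the root. Let $S_q$ fail exactly at the root and at the points for configurations in state $q$.

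Away from the root $R$ holds, and so does $\Psi$. The root forces $I_q(p_1,p_2)$ precisely if some point refuting $S_q$ has the following property: for both $c$, the part of ladder $c$ that it sees is contained in $A_4(p_c)$ but not in $B_4(p_c)$.

Apply Lemma~\ref{lem:ladder} to the restriction of $p_c$ to ladder $c$. If either restriction is degenerate, there is no such point. If they have indices $i_1,i_2$, the only candidate is the point for $(q,i_1,i_2)$. So the root forces $I_q(p_1,p_2)$ exactly when both indices exist and $(q,i_1,i_2)$ is reachable. Since $o$ has index $0$, the last assertion of Lemma~\ref{lem:ladder} shows that every conjunct of $\Psi$ holds at the root.
\end{proof}

\begin{body}\label{par:aa} \textbf{The prefixes $\forall\forall$ and $\exists\forall\forall$.}
Put $z=(Z_1,Z_2)$ and $\Psi_0=\Psi(z,z)\wedge\neg(K_1\wedge K_2)$. Apply the two-variable coding to the parameters, reading $Z_1,Z_2$ as themselves, and put
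\[
\Phi(X,X',Z_1,Z_2)=\Theta\vee\bigl(\Psi_0^*\wedge(R^*\to\Theta)\wedge(Z_1\vee(Z_1\to\Theta))\bigr).
\]
We show that each of $\forall Z_1\forall Z_2.\Phi$ and $\exists X'\forall Z_1\forall Z_2.\Phi$ is definable precisely if the machine halts.

Suppose it halts. In $\Psi_0$, substitute
\begin{align*}
Z_1&:=(K_1\wedge A_m(o))\vee(K_2\wedge A_n(o)),\\
Z_2&:=(K_1\wedge B_m(o))\vee(K_2\wedge B_n(o)).
\end{align*}
The pair $p_c$ occurs in $\Psi$ only under the hypothesis $K_c$. So by extensionality and $\neg(K_1\wedge K_2)$, this instance proves $\Psi(o^{(m)},o^{(n)})$. By Lemma~\ref{lem:machine} and (R1), finitely many instances of $\Psi_0^*$ prove $R^*$. The corresponding instances of $\Phi$ prove $\Theta$. Since $\Theta$ contains only $X$ and proves $\Phi$, it defines both connectives.

Suppose it does not halt. By Lemmas~\ref{lem:code} and~\ref{lem:machine} and (R2), the root of $\widehat W$ forces both connectives. Put a duplicate root below it; identifying the two roots is a p-morphism. Let $Z_1$ hold everywhere except at the new root. Then $\Theta$, $Z_1$ and $Z_1\to\Theta$ all fail there, whatever the value of $X'$. So the new root refutes both connectives, and neither is definable.
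\end{body}

\begin{body} \textbf{The prefix $\forall\exists$.}
Here a single variable has to carry both counters and all the parameters. List the parameters as $P_5,\dots,P_k$, and write $\Psi$ for $\Psi((P_1,P_2),(P_3,P_4))$. For a formula $Z$, let $\chi^Z$ be the relativization of $\chi$ with $O$ as in Definition~\ref{def:code}, reading each $P_j$ as $r_j(Z)$. Define
\begin{align*}
\Norm(Y)&=\bigwedge_{j\ne l}r_l(r_j(Y)),\\
\Par(Z)&=\bigwedge_{j\ge5}\bigl((P_j^Z\to\Theta)\wedge((\neg P_j)^Z\to\Theta)\bigr),\\
\Init(Y)&=\bigwedge_{j=1,3}\bigl((P_j^Y\leftrightarrow G^Y)\wedge(P_{j+1}^Y\leftrightarrow O)\bigr),\\
\Step(Z,Y)&=\bigwedge_{j=1,3}\bigl((P_j^Y\leftrightarrow(P_j^Z\to P_{j+1}^Z))\wedge(P_{j+1}^Y\leftrightarrow(P_j^Z\vee P_{j+1}^Z))\bigr).
\end{align*}
Put $\Phi(X,Z,Y)=\Theta\vee(\Norm(Y)\wedge(\Phi_1\vee\Phi_2))$, where
\begin{align*}
\Phi_1&=Z\wedge\Par(Y)\wedge\Init(Y),\\
\Phi_2&=(Z\to\Theta)\wedge\Bigl(\Par(Z)\to\Theta\vee\bigl(\Psi^Z\wedge(R^Z\to\Theta)\wedge\Step(Z,Y)\bigr)\Bigr).
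\end{align*}
\end{body}

\begin{body}
Suppose the machine halts. We derive $\Theta$ from $\forall Z\exists Y.\Phi$; the converse is clear. We argue inside the calculus, discarding each case that already yields $\Theta$.

Instantiating $Z$ by $\top$ gives $Y_0$ with $\Norm(Y_0)$, $\Par(Y_0)$ and $\Init(Y_0)$. Write $\chi^*$ for $\chi^{Y_0}$. Given $Y,Y'$ that satisfy $\Norm$, put
\[
\langle Y,Y'\rangle=r_1(Y)\wedge r_2(Y)\wedge r_3(Y')\wedge r_4(Y')\wedge\bigwedge_{j\ge5}r_j(Y_0).
\]
Each $r_j$ is provably idempotent and distributes over conjunction. So $\Norm$ makes $r_j(\langle Y,Y'\rangle)$ equivalent to $r_j(Y)$ for $j=1,2$, to $r_j(Y')$ for $j=3,4$, and to $r_j(Y_0)$ for $j\ge5$.

In particular, $Z=\langle Y,Y'\rangle$ satisfies $\Par(Z)$. For this $Z$, the case $\Phi_1$ yields $\Theta$, since $Z\vdash P_5^Z$. So instantiation at $Z$ gives $\Psi^Z$, $R^*\to\Theta$, and some $Y''$ with $\Norm(Y'')$ and $\Step(Z,Y'')$.

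Obtain $Y_{m+1}$ in this way from $\langle Y_m,Y_m\rangle$. By induction, both $(P_1^{Y_m},P_2^{Y_m})$ and $(P_3^{Y_m},P_4^{Y_m})$ are componentwise equivalent to $(o^{(m)})^*$. Instantiation at $\langle Y_m,Y_n\rangle$ therefore gives $\Psi(o^{(m)},o^{(n)})^*$. By Lemma~\ref{lem:machine} and (R1), finitely many of these prove $R^*$, and $\Theta$ follows.
\end{body}

\begin{body}
Suppose the machine does not halt. Form $\widehat W$ from the model of Lemma~\ref{lem:machine}, with $\mathcal D_j$ the set of all upsets for $j\le4$, and $\mathcal D_j=\{P_j\}$ for $j\ge5$. For each upset $Z$ we find a $Y$ that makes $\Phi$ true at the root. Both choices below satisfy $\Norm(Y)$ by Lemma~\ref{lem:code}(3).

If $Z$ contains the root, take $Y=[G,\emptyset,G,\emptyset,P_5,\dots,P_k]$. Then $\Init(Y)$ holds, and $\Par(Y)$ holds by Lemma~\ref{lem:machine}(1). This gives $\Phi_1$.

Otherwise $Z\to\Theta$ holds. Let $U_j$ be the part of $W$ forcing $r_j(Z)$. Computing in $W$, put $(V_1,V_2)=(U_1,U_2)^+$ and $(V_3,V_4)=(U_3,U_4)^+$. Take $Y=[V_1,\dots,V_4,P_5,\dots,P_k]$, so that $\Step(Z,Y)$ holds. If the root refutes $\Par(Z)$, then $\Phi_2$ holds, as all other points force $\Theta$. Suppose the root forces $\Par(Z)$. For $j\ge5$, Lemma~\ref{lem:code}(2) shows that $U_j$ is $\emptyset$, $W$ or $P_j$, and $\Par(Z)$ excludes the first two. So $\Psi^Z$ and $R^Z\to\Theta$ hold by Lemma~\ref{lem:machine} and (R2). Again we have $\Phi_2$.

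Thus the root forces $\forall Z\exists Y.\Phi$. As in \ref{par:aa}, a duplicate root refutes $\Theta$, $Z$ and $Z\to\Theta$ when $Z$ holds at all other points. So it refutes the connective, which is therefore not definable. This proves Theorem~\ref{thm:undec}. \qed
\end{body}

\subsection{Consequences}

\begin{body} \textbf{Proof of Theorem~\ref{thm:main}.}
Part (1) is Theorem~\ref{thm:reg} together with Corollary~\ref{cor:univinv}. Part (2) is Corollary~\ref{cor:nexp} together with Theorem~\ref{thm:nexp}.

The decidable cases of part (3) are Corollaries~\ref{cor:nexp} and~\ref{cor:ea} and Proposition~\ref{prop:unary}. For $n\ge2$, every other prefix contains $\forall\forall$ or $\forall\exists$. For $n=1$, every other prefix contains $\forall\exists$ or $\exists\forall\forall$. In these cases Theorem~\ref{thm:undec} and \ref{par:re} give $\Sigma^0_1$-completeness. \qed
\end{body}

\begin{corollary}
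Fix $n\ge2$. The prefixes for which every invariant $n$-ary connective is definable are exactly $\exists^m$ and $\forall$.
\end{corollary}
\begin{proof}
Any other prefix contains $\forall\forall$, $\forall\exists$ or $\exists\forall$. Failure of invariance is a $\Sigma^0_1$ property. So in the first two cases, agreement between invariance and definability would make definability decidable.

For the third case, consider $\exists Y\forall Z.\,\neg\neg Y\wedge(Y\to Z\vee\neg Z)$. It holds in every finite model, with $Y$ the set of maximal points. So it is invariant, and a quantifier-free definition of it would be a theorem. But it fails on an infinite ascending chain.
\end{proof}

\section{Future work}

\begin{body}
The proof of Lemma~\ref{lem:finite} gives no explicit bound on $|D|$, and we have not determined the complexity of definability for $\forall$-regular connectives. We also leave open the exact complexity for unary regular connectives. The classification does not address sentences, for which definability amounts to provability or refutability. Finally, the proof of Theorem~\ref{thm:reg} puts new roots below arbitrary finite models. It would be interesting to know for which intermediate logics a version of that theorem survives.
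\end{body}

\begin{thebibliography}{99}

\bibitem{bfl} L.~Babai, L.~Fortnow and C.~Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity} 1 (1991), 3--40.

\bibitem{bezh} N.~Bezhanishvili. \emph{Lattices of intermediate and cylindric modal logics}. PhD thesis, University of Amsterdam, 2006.

\bibitem{cz} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{girard} J.-Y.~Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem{jerabek} E.~Je\v r\'abek. Rules with parameters in modal logic II. arXiv:1905.13157.

\bibitem{kocsis} Z.~A.~Kocsis. Proof-theoretic methods in quantifier-free definability. arXiv:2310.03640.

\bibitem{kreisel} G.~Kreisel. Monadic operators defined by means of propositional quantification in intuitionistic logic. \emph{Reports on Mathematical Logic} 12 (1981), 9--15.

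\bibitem{loeb} M.~H.~L\"ob. Embedding first order predicate logic in fragments of intuitionistic logic. \emph{Journal of Symbolic Logic} 41 (1976), 705--718.

\bibitem{minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{pitts} A.~M.~Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{Journal of Symbolic Logic} 57 (1992), 33--52.

\bibitem{polacik} T.~Po\l acik. Pitts' quantifiers are not topological quantification. \emph{Notre Dame Journal of Formal Logic} 39 (1998), 531--544.

\bibitem{ruitenburg} W.~Ruitenburg. On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus. \emph{Journal of Symbolic Logic} 49 (1984), 892--899.

\bibitem{rybakov} V.~V.~Rybakov. Rules of inference with parameters for intuitionistic logic. \emph{Journal of Symbolic Logic} 57 (1992), 912--923.

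\bibitem{shehtman} V.~B.~Shehtman. An undecidable superintuitionistic propositional calculus. \emph{Doklady Akademii Nauk SSSR} 240, no.~3 (1978).

\bibitem{sobolev} S.~K.~Sobolev. On the finite approximability of superintuitionistic logics. \emph{Mathematics of the USSR-Sbornik} 31 (1977), 257--268.

\bibitem{su} M.~H.~S\o rensen and P.~Urzyczyn. A syntactic embedding of predicate logic into second-order propositional logic. \emph{Notre Dame Journal of Formal Logic} 51 (2010), 457--473.

\bibitem{troelstra} A.~S.~Troelstra. On a second order propositional operator in intuitionistic logic. \emph{Studia Logica} 40 (1981), 113--139.

\end{thebibliography}

\end{document}
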